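\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip}
\newcommand{\vare}{\varepsilon}
\newcommand{\mac}{\mathcal}
\newcommand{\erh}{Erd\H{o}s-Hajnal}

\title{The Erd\H{o}s-Hajnal property for pairs of subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ and $J$ be obtained from two multigraphs by subdividing every edge at least once. We prove that, for some $c>0$, every graph $G$ that contains neither $H$ nor the complement of $J$ as an induced subgraph has a clique or stable set with at least $|G|^c$ vertices. Nguyen, Scott and Seymour proved this when every edge is subdivided exactly twice, and announced it when every edge is subdivided at least four times.

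More generally, $H$ and $J$ may be any graphs of girth at least five in which every induced subgraph of minimum degree at least two has a vertex whose neighbours all have degree two. This class includes the Swiss Army graphs of Nguyen, Scott and Seymour, the graphs obtained by keeping a forest and subdividing all other edges at least three times, and the planar graphs of girth at least fourteen.
\end{abstract}

\section{Introduction}

We say that a graph $G$ {\em contains} a graph $H$ if some induced subgraph of $G$ is isomorphic to $H$. For a set $\mac F$ of graphs, $G$ is {\em $\mac F$-free} if it contains no member of $\mac F$. We write $|G|$ for the number of vertices of $G$, and $\overline G$ for its complement. The set $\mac F$ has the {\em \erh{} property} if, for some $c>0$, each $\mac F$-free graph $G$ has a clique or stable set with at least $|G|^c$ vertices. Erd\H{o}s and Hajnal~\cite{EH0,EH} conjectured that $\{H\}$ has this property for every graph $H$.

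The conjecture is open, but more can be proved if we exclude one sparse graph and the complement of another. Nguyen, Scott and Seymour~\cite{density3} showed that $\{H,\overline J\}$ has the \erh{} property when $H,J$ are cycles, and also when they arise from multigraphs by subdividing each edge exactly twice. We prove that the number of times each edge is subdivided does not matter, as long as it is positive.

\begin{thm}\label{subdivision}
Let each of $H,J$ be obtained from a multigraph by subdividing every edge at least once. Then $\{H,\overline J\}$ has the \erh{} property.
\end{thm}

If the subdividing were optional, this would be the \erh{} conjecture itself (take $J=\overline H$). The method also applies to graphs that are sparse for other reasons. For example:

\begin{thm}\label{planar}
Let $H,J$ be planar graphs of girth at least fourteen. Then $\{H,\overline J\}$ has the \erh{} property.
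\end{thm}

Both statements follow from \ref{main}, which also contains the main theorem of~\cite{density3}. Section~\ref{sec:related} describes what was known, and section~\ref{sec:results} states the general result.

\section{Related work}\label{sec:related}

Alon, Pach and Solymosi~\cite{APS} showed that the graphs satisfying the conjecture are closed under vertex-substitution. The conjecture holds for the bull~\cite{bull}, the five-cycle~\cite{C5}, the five-vertex path~\cite{density7}, an infinite family built by adding leaves~\cite{density4}, and some further six-vertex graphs~\cite{HJZ,TN}. It has recently been proved for all paths, by Nguyen~\cite{paths} and independently by Huang, Zhou and Zhou~\cite{HZZ}; the former paper also treats two related infinite families. As far as we know, it is open for every cycle of length at least six.

For pairs, Chudnovsky, Scott, Seymour and Spirkl proved the \erh{} property for $\{H,\overline J\}$ when $H,J$ are forests~\cite{pure1}. They also proved it for the infinite set consisting of all subdivisions of a fixed graph and all their complements~\cite{pure2}. In both cases they found complete or anticomplete pairs of sets of linear size. Sparse random graphs show that such pairs need not exist when we exclude only $H$ and $\overline J$, and $H,J$ both have cycles.

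The work closest to ours is~\cite{density3}. A {\em Swiss Army graph} is made from a forest $F$ and a set $X$ of new vertices, by joining each vertex of $X$ to each other vertex of $X\cup V(F)$ by the same number of paths of length three, with new and disjoint interiors. The main theorem of~\cite{density3} is:

\begin{thm}\label{swiss}
The set $\{H,\overline J\}$ has the \erh{} property whenever $H$ and $J$ are Swiss Army graphs.
\end{thm}

This covers multigraphs with every edge subdivided twice, and multigraphs in which a forest is kept and every other edge is subdivided at least five times. The same paper announces the case when every edge is subdivided at least four times, with a proof in Nguyen's thesis~\cite{thesis}. These results do not cover the graphs obtained from a large complete graph by subdividing every edge exactly once, or exactly three times.

When every edge is subdivided once, $H$ and $J$ are bipartite, and so it is natural to compare \ref{subdivision} with the theorem of~\cite{density6} on graphs of bounded VC-dimension. That theorem gives the \erh{} property when we exclude a bipartite graph, the complement of a bipartite graph, and a split graph. It does not apply here. If $H,J$ each have an induced matching of size two, then all split graphs are $\{H,\overline J\}$-free, and so the VC-dimension is unbounded.

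\section{Results}\label{sec:results}

Let us call a non-null graph $H$ {\em threadbare} if
\begin{itemize}
\item $H$ has no cycle of length three or four; and
\item every non-null induced subgraph $H_1$ of $H$ has either a vertex of degree at most one, or a vertex all of whose neighbours have degree two (neighbours and degrees being taken in $H_1$).
\end{itemize}
Non-null induced subgraphs of threadbare graphs are threadbare. Our main result is:

\begin{thm}\label{main}
If $H,J$ are threadbare, then $\{H,\overline J\}$ has the \erh{} property.
\end{thm}

To {\em substitute} $H_2$ for a vertex $u$ of $H_1$ is to replace $u$ by a copy of $H_2$, all of whose vertices are adjacent to the former neighbours of $u$. The next fact is the theorem of Alon, Pach and Solymosi~\cite{APS} with an extra set of graphs excluded, and the proof is theirs. Here and later we use that $\mac F$ has the \erh{} property if and only if there is an integer $r\ge1$ such that, for all integers $t\ge 1$, every $\mac F$-free graph with at least $t^r$ vertices has a clique or stable set of size $t$.

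\begin{thm}\label{aps}
Let $H$ be obtained by substituting $H_2$ for a vertex $u$ of $H_1$. If $\mac F\cup\{H_1\}$ and $\mac F\cup\{H_2\}$ have the \erh{} property, then so does $\mac F\cup\{H\}$.
\end{thm}
\Proof
Let $h=|H_1|$, and let $r$ be as above for both sets. Let $m=t^r$, and let $G$ be an $\mac F$-free graph with $n\ge m^{h+1}$ vertices and no clique or stable set of size $t$. Every set of $m$ vertices contains both $H_1$ and $H_2$. Hence there are at least $\binom nm/\binom{n-h}{m-h}\ge (n/m)^h$ induced embeddings of $H_1$ in $G$, and at least $n/m^h\ge m$ of them agree on $V(H_1)\setminus\{u\}$. The corresponding images of $u$ contain $H_2$, and so $G$ contains $H$. This proves \ref{aps}.~\bbox

Since substitution commutes with taking complements, \ref{main} and \ref{aps} give:

\begin{thm}\label{mainsub}
If each of $H,J$ can be built from threadbare graphs by repeated substitution, then $\{H,\overline J\}$ has the \erh{} property.
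\end{thm}

Here are two kinds of graph to which this applies.

\begin{thm}\label{forest}
Let $F$ be a forest (possibly null) that is a subgraph of a multigraph $H_0$. Let $H$ be obtained by subdividing each edge of $H_0$ not in $F$ at least once, and at least three times if both its ends belong to $V(F)$. Then $H$ is obtained from a threadbare graph by substituting stable sets for vertices.
\end{thm}
\Proof
Parallel edges that are subdivided exactly once give nonadjacent vertices with the same neighbours. So we may assume that there are no two such parallel edges, and we must show that $H$ is threadbare. Every cycle of $H_0$ either has a vertex outside $V(F)$, or has an edge not in $F$ with both ends in $V(F)$. In either case it becomes a cycle of length at least five in $H$.

Let $H_1$ be a non-null induced subgraph of $H$ with minimum degree at least two. If $H_1$ has a vertex of $V(H_0)\setminus V(F)$, then all neighbours of that vertex have degree two. If not, then since $H_1$ has a cycle, it includes the whole of a path that replaces an edge subdivided at least three times. The second internal vertex of this path has both its neighbours of degree two. This proves \ref{forest}.~\bbox

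Taking $F$ null in \ref{forest} gives \ref{subdivision}. Taking $V(F)=V(H_0)$ replaces ``five'' by ``three'' in the result of~\cite{density3} about forests. Swiss Army graphs also have the form described in \ref{forest}, so we recover \ref{swiss}.

\begin{thm}\label{mad}
Let $H$ be a non-null graph with no cycle of length three or four, in which every non-null subgraph has average degree less than $7/3$. Then $H$ is threadbare.
\end{thm}
\Proof
Otherwise $H$ has a non-null induced subgraph $H_1$ of minimum degree at least two, in which every vertex has a neighbour of degree at least three. Give each vertex of $H_1$ a charge equal to its degree. Let each vertex of degree $k\ge3$ send $1/3$ to each of its neighbours of degree two; there are at most $k-1$ of them. Every vertex ends with charge at least $7/3$, a contradiction. This proves \ref{mad}.~\bbox

By Euler's formula, planar graphs of girth at least fourteen satisfy the hypothesis of \ref{mad}, and so \ref{planar} follows.

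One would like to go further, and prove \ref{main} for all bipartite graphs $H,J$. This would remove the split graph from the theorem of~\cite{density6}. We have not been able to do so, and nor can we lower ``three'' in \ref{forest}. The obstacle is that our last step attaches a star to the rest of $H$ by a matching, and cannot attach a vertex by two edges.

It remains to prove \ref{main}. Graphs are finite and simple, and multigraphs may have parallel edges but no loops. We denote by $G[X]$ the subgraph induced on $X$, and by $\alpha(G),\omega(G)$ the sizes of the largest stable set and the largest clique.

A {\em blockade} in $G$ is a sequence $\mac B=(B_1,\ldots,B_k)$ of disjoint nonempty subsets of $V(G)$, its {\em blocks}, and their union is $V(\mac B)$. It is an {\em $(\ell,w)$-blockade} if $k\ge\ell$ and every block has size at least $w$. It is {\em $x$-sparse} if, for all $i<j$, every vertex of $B_j$ has at most $x|B_i|$ neighbours in $B_i$. A nonempty set $Z\subseteq V(G)$ is {\em $x$-sparse} if $G[Z]$ has maximum degree at most $x|Z|$. A set or blockade is {\em $x$-restricted} if it is $x$-sparse in $G$ or in $\overline G$. A {\em $\mac B$-rainbow copy} of $H$ is an induced subgraph of $G[V(\mac B)]$ that is isomorphic to $H$ and has at most one vertex in each block.

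\section{A sketch of the proof}

We use induction on $|H|+|J|$, and work in a minimal counterexample $G$ to the inequality $\alpha(G)\omega(G)\ge|G|^c$, as in~\cite{C5,density3}. Our plan is a version of the iterative sparsification of~\cite{density3,density4}, except that we improve a blockade at each step instead of a sparse set. Choose $\ell$ maximum such that $G$ has an $\ell^{-p}$-restricted $(\ell,|G|/\ell^D)$-blockade, for suitable constants $p,D$, and say it is sparse.

In each block we take a large stable set with a common neighbour. If each of these stable sets has few neighbours in the earlier blocks, then we can choose them with no edges between them, and their union is too large. Otherwise the comb lemma of~\cite{C5} gives what we call a rake. This is a star whose leaves have large private sets of neighbours, the teeth. It is the configuration used in~\cite{C5} for the five-cycle, and it takes the place of the hands in~\cite{density3}.

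Since the blockade is very sparse, the rake has far more than $\ell$ teeth. Let $H'$ be obtained from $H$ by deleting a suitable vertex, or a suitable vertex and its neighbours. The teeth have no rainbow copy of $H'$, because the rake would extend it to a copy of $H$. So it suffices to show that a blockade with no rainbow copy of $H'$ or $\overline J$ yields a restricted blockade of polynomial length, as restricted as we please. That will contradict the choice of $\ell$.

This rainbow statement, \ref{rainbow}, is the main new step. It is proved by a second induction, in which we grow rakes that are themselves rainbow. Now the leaves of the star must lie in different blocks, so the minimality of $G$ no longer supplies them. But we already know the \erh{} property for $\{H',\overline J\}$, and from it we obtain moderately restricted sets that are spread over many blocks (section~\ref{sec:spread}). Two nested sparse sets of this kind give a rake (section~\ref{sec:rake}). We cannot choose whether these sets are sparse or dense, so we take three nested sets and use two of the same type (section~\ref{sec:rainbow}). Section~\ref{sec:final} completes the proof.

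\section{Spread sets}\label{sec:spread}

Given a blockade $\mac B$, let us say that a nonempty set $X\subseteq V(\mac B)$ is {\em $\vare$-spread} if no block includes more than $\vare|X|$ vertices of $X$. The following is a form of the theorem of Buci\'c, Fox and Pham~\cite{BFP} that the \erh{} property implies a polynomial version of R\"odl's theorem. We give a proof of the form we need, by their method of sampling combined with the counting argument of Kleitman and Winston~\cite{KW}.

\begin{thm}\label{spread}
Let $\mac F$ have the \erh{} property. Then there is an integer $a\ge1$ such that the following holds for all $\vare\in(0,1/2]$. Let $\mac B$ be a blockade in a graph $G$, with no $\mac B$-rainbow copy of any member of $\mac F$, and let $X\subseteq V(\mac B)$ be $\vare^a$-spread. Then there is an $\vare$-spread, $\vare$-restricted set $Z\subseteq X$ with $|Z|\ge\vare^a|X|$.
\end{thm}
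\Proof
Choose an integer $r\ge 1$ such that, for all $t$, every $\mac F$-free graph with at least $t^r$ vertices has a clique or stable set of size $t$. Define
$$q=\lceil 7r/\vare\rceil^2,\qquad t=2q,\qquad m=t^r,\qquad \mu=\frac1{32m^2}.$$
Since $\vare\le1/2$, there is an integer $a$, depending only on $r$, such that $\vare^a\le\vare\mu$. Also
$$\ln(1/\mu)\le 4+2r\sqrt{2q}\le 7r\sqrt q\le\vare q,$$
and so $(1-\vare)^q\le\mu$. Any subset of $X$ of size at least $\mu|X|$ is $\vare$-spread, so it is enough to find such a subset that is $\vare$-restricted. Suppose there is none.

\claim{1}{The probability that $t$ independent, uniformly random vertices of $X$ are distinct and form a stable set is at most $m^{-t}/8$. The same holds for cliques.}

\noindent
For each $S\subseteq X$ with $|S|\ge\mu|X|$, fix a vertex $v(S)\in S$ with more than $\vare|S|$ neighbours in $S$. Let $T\subseteq X$ be stable. Start with $S=X$ and $P=\emptyset$, and repeat the following while $|S|\ge\mu|X|$. If $v(S)\in T$, add $v(S)$ to $P$, and delete it and its neighbours from $S$; otherwise just delete $v(S)$ from $S$.

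At the end $T\subseteq P\cup S$ and $|S|<\mu|X|$. Moreover $|P|\le q$, because $(1-\vare)^q\le\mu$. Running the procedure with $P$ in place of $T$ gives the same result, so the final set $S$ is determined by $P$. Thus, if a sequence of $t$ distinct vertices forms a stable set, then some set of at most $q$ of its terms determines a set of size less than $\mu|X|$ that includes all the other terms. The probability of this is at most
$$2^t\mu^{t-q}=(4\mu)^q\le m^{-t}/8.$$
The same argument in $\overline G$ applies to cliques. This proves (1).

\bigskip
Now choose $m$ vertices of $X$ independently and uniformly at random. With probability at least $1-\binom m2\vare^a\ge1/2$ they lie in different blocks. In that case they induce an $\mac F$-free graph, and so some $t$ of them form a clique or stable set. But by (1), the probability that some $t$ of them are distinct and form a clique or stable set is at most $\binom mt m^{-t}/4\le1/4$, a contradiction. This proves \ref{spread}.~\bbox

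\section{Growing a rake}\label{sec:rake}

A {\em rake} in $G$ consists of a blockade $\mac T=(T_1,\ldots,T_k)$, whose blocks are called {\em teeth}, and distinct vertices $v,a_1,\ldots,a_k\notin V(\mac T)$, such that
\begin{itemize}
\item $a_1,\ldots,a_k$ are pairwise nonadjacent, and are all adjacent to $v$;
\item $v$ has no neighbour in $V(\mac T)$; and
\item for $1\le i\le k$, the set of neighbours of $a_i$ in $V(\mac T)$ is $T_i$.
\end{itemize}
(See figure~\ref{fig:rake}.) The rake is {\em $\mac B$-rainbow} if the $2k+1$ sets $\{v\},\{a_1\},\ldots,\{a_k\},T_1,\ldots,T_k$ are subsets of $2k+1$ different blocks of $\mac B$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \x/\lab in {-6/1,-2/2,6/k} {
  \draw[rounded corners] (\x-1.2,-0.8) rectangle (\x+1.2,0.8);
  \node at (\x,0) {$T_{\lab}$};
  \fill (\x,2.2) circle (4pt);
  \node at (\x-0.8,2.1) {$a_{\lab}$};
  \foreach \s in {-0.9,-0.3,0.3,0.9} {\draw (\x,2.2)--(\x+\s,0.8);}
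  \draw (0,4.4)--(\x,2.2);
}
\fill (0,4.4) circle (4pt);
\node at (0,5) {$v$};
\node at (2,0) {$\cdots$};
\end{tikzpicture}
\caption{A rake. Edges within and between the teeth are unrestricted.}\label{fig:rake}
\end{figure}

Let $H$ be threadbare, with $|H|\ge2$. If $H$ has a vertex $u$ of degree at most one, let $H'$ be obtained by deleting $u$. Otherwise, choose a vertex $u$ whose neighbours all have degree two, and let $H'$ be obtained by deleting $u$ and its neighbours. We call $H'$ a {\em core} of $H$.

In the second case, since $H$ has no cycle of length three or four, the neighbours of $u$ are pairwise nonadjacent, each has exactly one neighbour in $H'$, and these vertices of $H'$ are all different. In both cases $H'$ is non-null and threadbare.

\begin{thm}\label{extend}
Let $H'$ be a core of $H$, and let $\mac T$ be the blockade of teeth of a rake in $G$. If there is a $\mac T$-rainbow copy of $H'$, then $G$ contains $H$. If in addition the rake is $\mac B$-rainbow, then there is a $\mac B$-rainbow copy of $H$.
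\end{thm}
\Proof
Let $u$ be as above, and identify $H'$ with its copy. If $u$ has degree zero, add $v$. If $u$ has degree one and its neighbour lies in $T_i$, add $a_i$. Otherwise add $v$, together with $a_i$ for each $i$ such that $T_i$ includes a vertex at distance two from $u$ in $H$. Each $a_i$ that we add has exactly one neighbour in $H'$, and $v$ has none, so the result is a copy of $H$. It is $\mac B$-rainbow if the rake is. This proves \ref{extend}.~\bbox

We need the standard observation that, if there is no long sparse blockade, then after we discard some vertices, every large set has many neighbours.

\begin{thm}\label{expand}
Let $\ell\ge2$ be an integer, let $x,w>0$, and let $G$ be a graph with no $x$-sparse $(\ell,w)$-blockade. Then for every $Z\subseteq V(G)$ there exists $Y\subseteq Z$ with $|Y|\ge|Z|/2$, with the following property. For every $X\subseteq Y$ with $w\le|X|\le|Z|/(4\ell)$, more than $|Z|/(4\ell)$ vertices of $Y\setminus X$ have more than $x|X|$ neighbours in $X$.
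\end{thm}
\Proof
Choose $j\in\{0,\ldots,\ell\}$ maximum such that there are disjoint subsets $X_1,\ldots,X_j,Y$ of $Z$ satisfying:
\begin{itemize}
\item $|X_1|,\ldots,|X_j|\ge w$, and $|Y|\ge(1-j/(2\ell))|Z|$; and
\item for $1\le i\le j$, each vertex of $X_{i+1}\cup\cdots\cup X_j\cup Y$ has at most $x|X_i|$ neighbours in $X_i$.
\end{itemize}
By hypothesis $j<\ell$. Suppose that some $X\subseteq Y$ violates the stated property. Put $X_{j+1}=X$, and remove from $Y$ both $X$ and the vertices with more than $x|X|$ neighbours in $X$. This removes at most $|Z|/(2\ell)$ vertices, contrary to the maximality of $j$. This proves \ref{expand}.~\bbox

The next result says that a sparse spread set has a subset $X$ such that any large, sparse, spread subset of $X$ can be used to grow a rake.

\begin{thm}\label{grow}
Let $\ell\ge2$ be an integer, let $0<\vare\le\ell^{-10}$, and let $x,w>0$. Let $G$ be a graph with no $x$-sparse $(\ell,w)$-blockade, and let $\mac B$ be a blockade in $G$ with $K$ blocks. Let $Z\subseteq V(\mac B)$ be $\vare$-spread and $\vare$-sparse, with $|Z|\ge4Kw$. Then there exists $X\subseteq Z$ such that:
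\begin{itemize}
\item $X$ is $16\ell\vare$-spread, and $|X|\ge x|Z|/(4K)$; and
\item if some $A\subseteq X$ with $|A|\ge2Kw$ is $\frac1{12\ell}$-spread and $\frac1{12\ell}$-sparse, then there is a $\mac B$-rainbow rake with $\ell$ teeth, each of size at least $x|Z|/(16\ell K)$.
\end{itemize}
\end{thm}
\Proof
Let $Y\subseteq Z$ be as in \ref{expand}. Call a block {\em big} if it has at least $|Z|/(4K)$ vertices in $Y$. The big blocks together have at least $|Z|/4$ vertices in $Y$, and so there are at least $1/(4\vare)$ of them. For each big block $B$ we have
$$w\le|B\cap Y|\le\vare|Z|\le|Z|/(4\ell),$$
and so more than $|Z|/(4\ell)$ vertices of $Y\setminus B$ have more than $x|Z|/(4K)$ neighbours in $B\cap Y$. By averaging, some vertex $v\in Y$ has this property for at least $1/(16\ell\vare)$ big blocks $B$ with $v\notin B$. From each of these blocks choose exactly $\lceil x|Z|/(4K)\rceil$ neighbours of $v$ in $Y$, and let $X$ be the set of all the chosen vertices. Then the first bullet holds.

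Let $A$ be as in the second bullet. Let $D_0$ be the set of vertices in $Z$ with more than $|A|/(8\ell^2)$ neighbours in $A$. Each vertex of $A$ has at most $\vare|Z|$ neighbours in $Z$, and so $|D_0|\le8\ell^2\vare|Z|$. We will choose $a_j\in A$ and $T_j\subseteq Y\setminus D_0$, for $j=1,\ldots,\ell$ in turn, such that:
\begin{itemize}
\item the sets $\{v\},\{a_1\},\ldots,\{a_j\},T_1,\ldots,T_j$ are subsets of different blocks;
\item $|T_j|\ge x|Z|/(8\ell K)$, and every vertex of $T_j$ is adjacent to $a_j$ and to none of $v,a_1,\ldots,a_{j-1}$; and
\item for all $i<j$, the vertex $a_j$ is nonadjacent to $a_i$ and has at most $|T_i|/(2\ell)$ neighbours in $T_i$.
\end{itemize}
Suppose that $a_i,T_i$ have been chosen for all $i<j$. Say that a block is {\em used} if it meets $\{v\}$ or one of the sets $\{a_i\},T_i$ with $i<j$.

\claim{1}{There is an unused block $B$ and a set $A'\subseteq A\cap B$ with $|A'|\ge w$, such that for all $i<j$, every vertex of $A'$ is nonadjacent to $a_i$ and has at most $|T_i|/(2\ell)$ neighbours in $T_i$.}

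\noindent
The block that includes $v$ is disjoint from $A$. Since $A$ is $\frac1{12\ell}$-spread and $\frac1{12\ell}$-sparse, at most $3\ell\cdot|A|/(12\ell)=|A|/4$ vertices of $A$ lie in a used block or are adjacent to some $a_i$. For $i<j$, since $T_i\cap D_0=\emptyset$, there are at most $|T_i||A|/(8\ell^2)$ edges between $T_i$ and $A$; so at most $|A|/(4\ell)$ vertices of $A$ have more than $|T_i|/(2\ell)$ neighbours in $T_i$. In total we exclude at most $|A|/2$ vertices of $A$, and some block includes at least $|A|/(2K)\ge w$ of the others. This proves (1).

\bigskip
Let $D$ consist of $D_0$, the neighbours in $Z$ of $v,a_1,\ldots,a_{j-1}$, and the vertices of $Z$ that lie in $B$ or in a used block. Then
$$|D|\le(8\ell^2+\ell+2\ell)\vare|Z|\le|Z|/(8\ell),$$
since $\vare\le\ell^{-10}\le1/(128\ell^3)$. Also $w\le|A'|\le\vare|Z|\le|Z|/(4\ell)$. From the choice of $Y$, at least $|Z|/(8\ell)$ vertices of $Y\setminus D$ have more than $x|A'|$ neighbours in $A'$. Hence some $a_j\in A'$ has at least $x|Z|/(8\ell)$ neighbours in $Y\setminus D$. At least a $1/K$ fraction of these lie in one block; let them form $T_j$. This completes the choice of $a_j$ and $T_j$.

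Finally, delete from each $T_i$ the neighbours of $a_{i+1},\ldots,a_\ell$. At least half of each $T_i$ remains, and we obtain the required rake. This proves \ref{grow}.~\bbox

\section{From a missing rainbow subgraph to a restricted blockade}\label{sec:rainbow}

We now combine \ref{spread} and \ref{grow}.

\begin{thm}\label{three}
Let $\mac F$ have the \erh{} property. Then there is an integer $d\ge1$ with the following property. Let $\ell\ge2$ be an integer, let $0<x\le1/\ell$, and let $w>0$. Let $\mac B$ be an $(\ell^d,w)$-blockade in a graph $G$, with no $\mac B$-rainbow copy of any member of $\mac F$. Then either:
\begin{itemize}
\item there is an $x$-restricted $(\ell,x^dw)$-blockade in $G$; or
\item one of $G,\overline G$ has a $\mac B$-rainbow rake with $\ell$ teeth, each of size at least $x^dw$.
\end{itemize}
\end{thm}
\Proof
Let $a$ be as in \ref{spread}, and define
$$e_3=10,\qquad e_2=ae_3+5,\qquad e_1=ae_2+5,\qquad e_0=ae_1,\qquad d=5e_0+7.$$
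Let $K=\ell^{e_0}$, and $\vare_i=\ell^{-e_i}$ for $i=1,2,3$. Thus $\vare_1^a=1/K$, each $\vare_i^a\ge1/K$, and $16\ell\vare_i\le\vare_{i+1}^a$ for $i=1,2$. Let $w_0=x^2w/(32K^5)$; then $w_0\ge x^dw$. We may assume that neither $G$ nor $\overline G$ has an $x$-sparse $(\ell,w_0)$-blockade. By discarding blocks and vertices, we may also assume that $\mac B$ has exactly $K$ blocks, all of the same size.

We will choose sets
$$V(\mac B)=X_0\supseteq Z_1\supseteq X_1\supseteq Z_2\supseteq X_2\supseteq Z_3.$$
Suppose that $1\le i\le3$, and that $X_{i-1}$ has been chosen and is $\vare_i^a$-spread (as $X_0$ is). By \ref{spread}, there is a set $Z_i\subseteq X_{i-1}$ with $|Z_i|\ge|X_{i-1}|/K$ that is $\vare_i$-spread, and $\vare_i$-sparse in some $G_i\in\{G,\overline G\}$. If $i\le2$, let $X_i$ be given by \ref{grow}, applied to $Z_i$ in $G_i$ with parameters $\ell,\vare_i,x,w_0$. Then $X_i$ is $\vare_{i+1}^a$-spread, and $|X_i|\ge x|Z_i|/(4K)$. We obtain in turn
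$$|Z_1|\ge w,\qquad|Z_2|\ge\frac{xw}{4K^2},\qquad|Z_3|\ge\frac{x^2w}{16K^4}=2Kw_0.$$
In particular $|Z_1|,|Z_2|\ge4Kw_0$, so both applications of \ref{grow} are valid.

There exist $1\le i<j\le3$ with $G_i=G_j$. The set $Z_j$ is a subset of $X_i$ of size at least $2Kw_0$. It is $\vare_j$-spread, and $\vare_j$-sparse in $G_i$, where $\vare_j\le\ell^{-10}\le1/(12\ell)$. From the choice of $X_i$, the graph $G_i$ has a $\mac B$-rainbow rake with $\ell$ teeth, each of size at least
$$\frac{x|Z_i|}{16\ell K}\ge\frac{x^2w}{64\ell K^3}\ge w_0.$$
This proves \ref{three}.~\bbox

Applying this repeatedly gives the rainbow statement. Its hypothesis about the \erh{} property will come from the induction in the next section.

\begin{thm}\label{rainbow}
Let $H,J$ be threadbare, and suppose that $\{H,\overline J\}$ has the \erh{} property. Then there is an integer $b\ge1$ with the following property. Let $\ell\ge2$ be an integer, let $0<x\le1/\ell$, and let $w>0$. If a graph $G$ has an $(\ell^b,w)$-blockade $\mac B$ with no $\mac B$-rainbow copy of $H$ or of $\overline J$, then $G$ has an $x$-restricted $(\ell,x^bw)$-blockade.
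\end{thm}
\Proof
If some value of $b$ works, then so do all larger values. We use induction on $|H|+|J|$. If $|H|=1$ or $|J|=1$ there is no such blockade $\mac B$, so we assume that $|H|,|J|\ge2$. Let $H',J'$ be cores of $H,J$. Since they are induced subgraphs of $H,J$, both $\{H',\overline J\}$ and $\{H,\overline{J'}\}$ have the \erh{} property. By the inductive hypothesis, some integer $b'$ works for both pairs $(H',J)$ and $(H,J')$. Let $d$ be as in \ref{three} with $\mac F=\{H,\overline J\}$. We claim that $b=b'd+b'$ works for $(H,J)$.

Apply \ref{three} to $\mac B$, with $\ell^{b'}$ and $x^{b'}$ in place of $\ell$ and $x$. If the first outcome holds we are done. So we may assume that one of $G,\overline G$ has a $\mac B$-rainbow rake whose teeth form an $(\ell^{b'},x^{b'd}w)$-blockade $\mac T$.

Every $\mac T$-rainbow subgraph is $\mac B$-rainbow, so $G$ has no $\mac T$-rainbow copy of $H$ or of $\overline J$. If the rake is in $G$, then by \ref{extend}, $G$ has no $\mac T$-rainbow copy of $H'$. If it is in $\overline G$, then by \ref{extend} applied in $\overline G$, the graph $G$ has no $\mac T$-rainbow copy of $\overline{J'}$. In either case the choice of $b'$ gives an $x$-restricted $(\ell,x^{b'}x^{b'd}w)$-blockade. This proves \ref{rainbow}.~\bbox

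\section{Lengthening a restricted blockade}\label{sec:final}

We need two published results. The first is R\"odl's theorem~\cite{rodl}, in its usual maximum degree form.

\begin{thm}\label{rodl}
For every graph $H$ and every $\vare>0$, there exists $\delta>0$ such that every non-null graph $G$ not containing $H$ has an $\vare$-restricted set of size at least $\delta|G|$.
\end{thm}

The second is a special case of the comb lemma of Chudnovsky, Scott, Seymour and Spirkl~\cite{C5}, in the form used in~\cite{density7,paths}.

\begin{thm}\label{comb}
Let $A,W$ be disjoint nonempty sets of vertices of a graph, such that each vertex of $A$ has at most $\Delta>0$ neighbours in $W$. Then either:
\begin{itemize}
\item at most $20\sqrt{|W|\Delta}$ vertices of $W$ have a neighbour in $A$; or
\item for some integer $k\ge1$, there are distinct $a_1,\ldots,a_k\in A$ and disjoint sets $T_1,\ldots,T_k\subseteq W$, each of size at least $|W|/k^2$, such that each $a_i$ is adjacent to every vertex of $T_i$ and has no neighbour in $T_j$ for $j\ne i$.
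\end{itemize}
\end{thm}

We will also use the following remark. If $S$ is an $\vare$-restricted set and $k\le|S|$ is a positive integer, then any $k$ disjoint subsets of $S$ of size $\lfloor|S|/k\rfloor$ form a $2k\vare$-restricted $(k,|S|/(2k))$-blockade.

Now we can prove \ref{main}, which we state again.

\begin{thm}\label{main2}
If $H,J$ are threadbare, then $\{H,\overline J\}$ has the \erh{} property.
\end{thm}
\Proof
We use induction on $|H|+|J|$, and may assume that $|H|,|J|\ge2$. Let $H',J'$ be cores of $H,J$. By the inductive hypothesis, $\{H',\overline J\}$ and $\{H,\overline{J'}\}$ have the \erh{} property. So there is an integer $b$ that satisfies \ref{rainbow} for both pairs $(H',J)$ and $(H,J')$. Taking complements, it also satisfies \ref{rainbow} for $(J',H)$.

Let $p=4b+10$; thus $p\ge14$. Let $\delta$ be given by \ref{rodl} for $H$ and $\vare=2^{-p-2}$. Choose $D$ such that
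$$D\ge2(pb+4b+1)\quad\text{and}\quad2^{-D}\le\delta/4,$$
and let $c=1/(D+2p+4)$. We will show that $\alpha(G)\omega(G)\ge|G|^c$ for every $\{H,\overline J\}$-free graph $G$, which implies the theorem.

Suppose not, and let $G$ be a counterexample with $n=|G|$ minimum. Then $n\ge2$, and so $n^c>\alpha(G)\omega(G)\ge2$. From the minimality of $n$,
\begin{equation}\label{critical}
\alpha(G[X])\ge|X|^c/\omega(G)\quad\text{for every proper subset $X$ of $V(G)$.}\tag{$*$}
\end{equation}

Say that an integer $\ell\ge2$ is {\em good} if $G$ has an $\ell^{-p}$-restricted $(\ell,n/\ell^D)$-blockade. By \ref{rodl} there is a $2^{-p-2}$-restricted set of size at least $\delta n$, and $\delta n\ge2$ since $n>2^{1/c}\ge2^D$. By the remark above, $2$ is good. Blocks are nonempty, so there is a largest good integer $\ell$.

Let $\sigma=\ell^{-p}$, and let $(B_1,\ldots,B_\ell)$ be a $\sigma$-restricted $(\ell,n/\ell^D)$-blockade. By replacing $G$ with $\overline G$ and exchanging $H,J$ if necessary, we may assume that it is $\sigma$-sparse. (From now on we use only that $G$ is $\{H,\overline J\}$-free, and that $b$ satisfies \ref{rainbow} for $(H',J)$.)

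Since $\ell\sigma<1$, we can greedily choose pairwise nonadjacent vertices, one from each of $B_\ell,B_{\ell-1},\ldots,B_1$. Hence $\ell\le\alpha(G)<n^c$, and so each block has size at least $\ell^{1/c-D}\ge2\ell^2$.

\claim{1}{If $1\le j\le\ell$, and $S\subseteq B_j$ with $|S|\ge|B_j|/2$, then some vertex of $S$ has at least $n/\ell^{1/c}$ neighbours in $S$.}

\noindent
We have $\ell^{-2p-3}|S|\ge n/\ell^{D+2p+4}=n/\ell^{1/c}$. So if the claim fails, then $S$ is $\ell^{-2p-3}$-sparse. Since $|S|\ge\ell^2$, the remark gives an $\ell^{-2p}$-restricted $(\ell^2,|S|/(2\ell^2))$-blockade. But
$$|S|/(2\ell^2)\ge n/\ell^{D+4}\ge n/\ell^{2D},$$
and so $\ell^2$ is good, a contradiction. This proves (1).

\claim{2}{Let $1\le i<j\le\ell$, let $v\in B_j$, and let $I\subseteq B_j$ be a nonempty stable set of neighbours of $v$. Then at most $|B_i|/(2\ell)$ vertices of $B_i$ have a neighbour in $I$.}

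\noindent
Let $W$ be the set of vertices of $B_i$ nonadjacent to $v$; so $|W|\ge(1-\sigma)|B_i|\ge|B_i|/2$. Apply \ref{comb} to $I$ and $W$, with $\Delta=\sigma|B_i|$. If the first outcome holds, then the number of vertices of $B_i$ with a neighbour in $I$ is at most
$$(\sigma+20\sqrt\sigma)|B_i|\le21\ell^{-7}|B_i|\le|B_i|/(2\ell),$$
as required.

So suppose that the second outcome holds, with $a_1,\ldots,a_k$ and $\mac T=(T_1,\ldots,T_k)$. Together with $v$, these form a rake. Since $G$ is $\{H,\overline J\}$-free, \ref{extend} shows that there is no $\mac T$-rainbow copy of $H'$ or of $\overline J$. Moreover $|W|/k^2\le|T_1|\le\Delta$, and so $k^2\ge1/(2\sigma)\ge\ell^{4b}$.

Let $m=\lfloor k^{1/b}\rfloor$. Then $m\ge\ell^2$ and $m^b\le k\le m^{2b}$. By \ref{rainbow} applied to $\mac T$, with $m$ and $m^{-p}$ in place of $\ell$ and $x$, there is an $m^{-p}$-restricted blockade with at least $m$ blocks, each of size at least
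$$\frac{|W|}{m^{pb}k^2}\ge\frac{n}{2\ell^Dm^{pb+4b}}\ge\frac{n}{m^{D/2+pb+4b+1}}\ge\frac n{m^D}.$$
Thus $m$ is good, contrary to the maximality of $\ell$. This proves (2).

\bigskip
For $j=\ell,\ell-1,\ldots,1$ in turn, we choose a nonempty stable set $I_j\subseteq B_j$ whose vertices have a common neighbour in $B_j$, as follows. Let $S_j$ be the set of vertices of $B_j$ with no neighbour in $I_{j+1}\cup\cdots\cup I_\ell$. By (2), $|S_j|\ge|B_j|/2$. By (1), some $v_j\in S_j$ has at least $n/\ell^{1/c}$ neighbours in $S_j$. By \eqref{critical}, these neighbours include a stable set $I_j$ with
$$|I_j|\ge\frac{(n/\ell^{1/c})^c}{\omega(G)}=\frac{n^c}{\ell\,\omega(G)}.$$
The union $I_1\cup\cdots\cup I_\ell$ is stable, and so $\alpha(G)\omega(G)\ge n^c$, a contradiction. This proves \ref{main2}.~\bbox

\end{document}
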